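\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{A prime number theorem for hikes: counting self-avoiding polygons on hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The primes of the monoid of hikes are the simple cycles of the graph, so a prime number theorem for hikes is an asymptotic formula for the number of self-avoiding polygons. We prove such a theorem on every regular tessellation of the hyperbolic plane. The number of polygons of length $n$ through a vertex is asymptotic to $C\kappa^n n^{-3/2}$, with $n$ even if the lattice is bipartite. The proof factors a polygon into a tree of blocks and shows that this tree is a critical Galton--Watson tree with finite variance. Its main step is a three-point inequality for polygons, which shows that cutting across a wide interior has a bounded cost on average.
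\end{abstract}

\section{Introduction}

Hikes are the heaps of cycles of Cartier and Foata \cite{CF}. Giscard and Rochet \cite{GR} showed that they behave like the integers of a partially commutative arithmetic, in which the primes are the simple cycles and closed walks take the place of prime powers. Their paper ends by asking for a prime number theorem on infinite regular lattices. This is the classical problem of enumerating self-avoiding polygons asymptotically, and sieves for hikes were later developed with it in mind \cite{Gi}. On $\Z^d$ and on related crystals, polygons grow at the same exponential rate as self-avoiding walks \cite{Ham,Gr}. The polynomial correction is much harder to reach. Upper bounds on the square lattice can be found in \cite{Hammond}, and critical tail exponents on the honeycomb lattice have recently been announced in \cite{OA}.

Apart from the square, triangular and honeycomb lattices, every infinite regular tessellation of the plane is hyperbolic. Polygons on a hyperbolic lattice were enumerated numerically by Swierczak and Guttmann \cite{SG}. Madras and Wu \cite{MW} proved, with finitely many exceptions, that they are exponentially rarer than self-avoiding walks. Panagiotis \cite{Pa} removed the exceptions and improved the bounds on the growth constant $\kappa$ of polygons. We know of no earlier determination of the polynomial correction on any of these lattices. We prove that, on all of them, the number of polygons of length $n$ through a vertex is asymptotic to
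$$C\,\kappa^n\,n^{-3/2},$$
subject to the obvious parity restriction. For closed walks on hyperbolic groups, the same correction with a different exponential rate is a theorem of Gou\"ezel and Lalley \cite{GL} and of Gou\"ezel \cite{Go}. Their arguments use the Markov property, which polygons lack.

The exponent $3/2$ is that of branched polymers. For lattice trees and animals, one half of the mean-field behaviour follows from cutting a cluster at the branch point of three marked vertices \cite{BFG,TH}. A polygon has no branch point. To separate three marked vertices one must cut across its interior, at a cost exponential in the width, and in the hyperbolic plane a wide polygon has area comparable to its length, just as a thin one does. The central difficulty is thus to exclude a phase of wide polygons. We do so by slicing a wide polygon into many sectors and showing that a typical sector has exponentially small weight. Radial barriers are used for random walks in \cite{GL}. Here the estimate for one sector comes from a different source, namely a tail bound for polygons, the Haagerup inequality, and a comparison of $\kappa$ with the volume growth of the lattice.

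Section~\ref{sec:setting} states the theorem and the results that we quote. Section~\ref{sec:tree} factors polygons into trees of blocks, in the spirit of the renewal decomposition of self-avoiding walks \cite{CC} and of the tree decompositions used on graphs with several ends \cite{LLP}. Section~\ref{sec:critical} proves the three-point inequality and deduces that the tree of blocks is critical with finite variance. The theorem follows in Section~\ref{sec:pnt}.

\section{General setting}\label{sec:setting}

Fix integers $p,q\ge3$ with $(p-2)(q-2)>4$. Let $G=(V,E)$ be the graph of the tessellation of the hyperbolic plane by regular $p$-gons, $q$ of which meet at each vertex. We fix a vertex $o$ and write $W$ for the symmetry group of the tessellation. Faces are closed sets, and $\delta$ is their diameter. A set of faces is \emph{connected} if any two of its faces are joined by a chain of its faces in which consecutive ones share an edge. The letters $c,C$ denote positive constants that may change from line to line.

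\subsection{Primes on a hyperbolic lattice}

A \emph{polygon} $\gamma$ is an unoriented simple cycle of $G$, of length $|\gamma|\ge3$. Let $\pi_n$ be the number of polygons of length $n$ through $o$. In the language of \cite{GR}, there are $2\pi_n$ primes of length $n\ge3$ through $o$, one for each orientation. Set
$$\kappa:=\limsup_{n\to\infty}\pi_n^{1/n}\in[1,q-1],\qquad x_c:=1/\kappa,\qquad d:=\gcd(p,2).$$
When $p$ is even the graph is bipartite, so all lengths of polygons lie in $d\Z$.

\begin{theorem}[Prime number theorem]\label{thm:main}
For every regular tessellation of the hyperbolic plane, there is a constant $C_{p,q}\in(0,\infty)$ such that
$$\pi_n\sim C_{p,q}\,\kappa^n\,n^{-3/2}\qquad\text{as }n\to\infty\text{ in }d\Z.$$
\end{theorem}

\subsection{Growth of the lattice and growth of the primes}

Let $S_t(v)$ be the set of vertices at graph distance $t$ from $v$, and let $S_t:=S_t(o)$. We quote four results.

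\begin{enumerate}
\item[i)] \emph{Volume growth} \cite{FP,BC}. We have $cb^t\le|S_t|\le Cb^t$, where $1/b$ is the only zero in $(0,1)$ of
$$D(z)=\begin{cases}1-(q-2)(z+\dots+z^{p/2-1})+z^{p/2}&\text{if $p$ is even,}\\
1-(q-2)(z+\dots+z^{p-2})+2z^{(p-1)/2}+z^{p-1}&\text{if $p$ is odd.}\end{cases}$$
\item[ii)] \emph{The bound of Panagiotis} \cite[Theorem 2]{Pa}. For all $p$ and $q$, we have $\kappa\le5$.
\item[iii)] \emph{The Haagerup inequality for hyperbolic groups} \cite{dlH}. If $\phi,\psi\in\ell^2(W)$ and $\phi$ is supported on elements of word length at most $r$, then $\|\psi*\phi\|_2\le C(r+1)^C\|\phi\|_2\|\psi\|_2$. Applied to the indicators of $\{w:wo\in S_t\}$ and $\{w:wo\in X\}$, this gives, for every finite $X\subset V$,
\begin{equation}\label{eq:RD}
\sum_{v\in V}|X\cap S_t(v)|^2\le C(t+1)^C\,b^t\,|X|.
\end{equation}
\item[iv)] \emph{Mass transport} \cite[Chapter 8]{LP}. Since $W$ is discrete and transitive on $V$, every $W$-invariant function $F:V^2\to[0,\infty]$ satisfies $\sum_vF(o,v)=\sum_vF(v,o)$.
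\end{enumerate}

\begin{lemma}\label{lem:numeric}
For all $p$ and $q$, we have $\kappa<b^{7/4}$.
\end{lemma}

\begin{proof}
If $z\in(0,1)$ and $D(z)<0$, then $b>1/z$. Moreover, $D(z)$ decreases when $q$ increases by one or $p$ increases by two. It therefore suffices to evaluate $D$ in the minimal cases listed below.
$$\begin{array}{c|c|c|c|c}
q&\text{minimal cases }(p,q)&D<0\text{ at}&\text{lower bound on }b^7&\text{upper bound on }\kappa^4\\ \hline
3&(7,3),\ (8,3)&2/3&17&2^4=16\\
4&(5,4),\ (6,4)&1/2&128&3^4=81\\
\ge5&(4,5),\ (5,5),\ (3,7)&5/13&803&5^4=625
\end{array}$$
In each row $b^7>\kappa^4$.
\end{proof}

\section{Tree factorization of the primes}\label{sec:tree}

In this section, distances and balls are those of the hyperbolic plane.

\subsection{Gates}

A \emph{mirror} is the fixed line of a reflection of $W$. A mirror that meets an edge either contains it, meets it at an endpoint, or bisects it at a right angle. An \emph{arch} over a mirror $\ell$ is a simple curve in $G$ whose two endpoints lie on $\ell$ and whose other points all lie strictly on one side of $\ell$. An arch may begin or end with half an edge, which counts for $1/2$ in its length.

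\begin{lemma}\label{lem:arches}
There are a mirror $\ell_0$ and three arches $\omega_0,\omega_1,\omega_2$ over it, on the same side and with the same endpoints, such that
$$\gcd\big(|\omega_1|-|\omega_0|,\ |\omega_2|-|\omega_0|\big)=d$$
and $\omega_0$ has a vertex at distance more than $\delta$ from $\ell_0$.
\end{lemma}

\begin{proof}
Let $f,f'$ be the two faces at an edge $e$, and let $m$ be the mirror containing $e$. Let $u$ be a vertex of $f$ farthest from $m$, and let $u'\in f'$ be its mirror image. Along $\partial f\setminus e$, the vertex $u$ is $i$ steps from one end of $e$ and $p-1-i$ steps from the other. So $\partial f\cup\partial f'$ contains three paths from $u$ to $u'$, of lengths $p$, $2i$ and $2(p-1-i)$. The differences $2i-p$ and $p-2-2i$ have greatest common divisor $d$.

The stabilizer of $m$ acts cocompactly on $m$. Translating the bisector of $e$ along $m$, we thus find a mirror $\ell_0$ perpendicular to $m$ at distance more than $\delta$ from $f\cup f'$. Every vertex off $m$ has an edge along which the distance to $m$ increases. Follow such edges from $u$ until that distance exceeds $3\delta$. Then continue to $\ell_0$ along the boundaries of the faces met by a curve that stays at distance more than $3\delta$ from $m$. Stop at the first visit to $\ell_0$ and erase loops. The resulting path avoids $m$ and meets $f$ only at $u$. Together with its reflection in $m$, it completes the three paths into the required arches.
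\end{proof}

Let $g_0$ be the pair of endpoints of these arches, $H_0$ the open half-plane in which they run, and $r_\ell$ the reflection in a mirror $\ell$. We write $r_0:=r_{\ell_0}$ and $s:=|\omega_0|$.

The group $W$ is finitely generated and linear. By Selberg's lemma and residual finiteness, it has a torsion-free normal subgroup $N$ of finite index that avoids any given finite set of non-trivial elements. We choose $N$ to avoid $r_\ell r_0$ for each of the finitely many mirrors $\ell\ne\ell_0$ that meet $\omega_0\cup\omega_1\cup\omega_2$. Let $\cL$ be the orbit of $\ell_0$ under $N$.

For $\ell,\ell'\in\cL$, normality gives $r_\ell r_{\ell'}\in N$. If two distinct lines of $\cL$ met, this product would be a non-trivial rotation of finite order. Hence \emph{the lines of $\cL$ are pairwise disjoint}, an observation that goes back to Millson \cite{Mi}. By the choice of $N$, the three arches meet no line of $\cL$ other than $\ell_0$.

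\begin{definition}
A \emph{gate} is an image $g$ of $g_0$ under $N$. Its two points lie on a line $\ell_g\in\cL$. A polygon or an arch $\gamma$ is \emph{cut} at $g$ if $\gamma\cap\ell_g=g$ and $\gamma$ has points on both sides of $\ell_g$.
\end{definition}

A polygon $\gamma$ has at most $|\gamma|$ cuts. The group $N$ acts freely on vertices, gates and polygons. If $\nu$ is its number of orbits on $V$, and $q_n$ its number of orbits on polygons of length $n$, then
\begin{equation}\label{eq:orbits}
\nu\,\pi_n=n\,q_n.
\end{equation}

\subsection{Blocks}

Let $\cA$ be the set of arches in $H_0$ with endpoints $g_0$, and let $Y(x):=\sum_{\omega\in\cA}x^{|\omega|}$. Given a gate and a side of its line, a unique element of $N\cup Nr_0$ identifies $\cA$ with the set of arches on that gate and on that side. This identification preserves cuts.

Suppose that $\omega\in\cA$ is cut at $g$, and let $H_g$ be the open half-plane bounded by $\ell_g$ that does not contain $\ell_0$. The part of $\omega$ in $H_g$ is a single arch on $g$. Since the lines of $\cL$ are disjoint, any two of the half-planes $H_g$ are nested or disjoint. We call \emph{exits} the cuts whose half-planes are maximal. Deleting the arches beyond the exits leaves the \emph{block} $\beta$ of $\omega$. We write $|\beta|$ for its length and $k(\beta)$ for its number of exits, which we order along $\omega$.

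Replacing the arch beyond an exit $g$ by any other arch on $g$ in $H_g$ does not affect the lines of $\cL$ outside $H_g$. It therefore gives an element of $\cA$ with the same block. By iteration, $\cA$ is in bijection with the finite plane trees of blocks in which $\beta$ has $k(\beta)$ children. Lengths add up, and the cuts correspond to the edges of the tree. In particular,
\begin{equation}\label{eq:Phi}
Y(x)=\Phi\big(x,Y(x)\big),\qquad\text{where}\quad\Phi(x,y):=\sum_\beta x^{|\beta|}y^{k(\beta)}.
\end{equation}
The arches $\omega_0,\omega_1,\omega_2$ are blocks without exits. A polygon cut at $g_0$ is an ordered pair of trees of blocks, and it has $m-1$ cuts if it has $m$ blocks.

\subsection{Abundance of cuts}

We now prove a pattern theorem in the manner of Kesten \cite{Ke}. It rests on the fact that the convex hull of a hyperbolic set has a large boundary; see \cite{BE}, and \cite{Hu} for a related use in percolation. Let $D_0$ be the set of faces enclosed by the polygon $\omega_0\cup r_0\omega_0$. For a gate $g=wg_0$ with $w\in N$, let $D_g:=wD_0$.

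\begin{lemma}\label{lem:finger}
For every $\theta>0$ there is $\rho$ with the following property. Every open sector $\Sigma$ of angle $\theta$, with apex a vertex $z$, contains $D_g\cup H$ for some gate $g$ and some closed half-plane $H$ bounded by $\ell_g$. Moreover, there is a connected set of faces $F\supseteq D_g$, within distance $\rho$ of $z$, that contains all faces at $z$ and such that no face of $F\setminus D_g$ meets $H$.
\end{lemma}

\begin{proof}
After shrinking the sectors and acting by $N$, only finitely many sectors need be considered, so we may treat a single one. Choose a point $\xi$ inside its arc at infinity that is not an endpoint of a line of $\cL$. Every point of the plane is within bounded distance of a gate, so some sequence of gates tends to $\xi$. As $\cL$ is locally finite, their lines also shrink to $\xi$ in the disc model. This gives $g$ and $H$, with $H$ at distance more than $\delta$ from $z$.

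By Lemma~\ref{lem:arches}, a vertex of $D_g$ lies at distance more than $\delta$ from $H$. Join it to $z$ by a curve with the same property, and add to $D_g$ all faces meeting this curve.
\end{proof}

\begin{proposition}\label{prop:pattern}
There are $\varepsilon>0$ and $\kappa_0<\kappa$ such that only $O(\kappa_0^n)$ polygons of length $n$ through a given vertex have at most $\varepsilon n$ cuts. Moreover, some block has at least two exits.
\end{proposition}

\begin{proof}
Let $\gamma$ be a polygon of large length $n$ through a vertex $v$, and let $A$ be the set of faces it encloses. Every edge of $\gamma$ borders a face of $A$, so the convex hull of $\gamma$ has area at least $cn$. By the Gauss--Bonnet formula, its exterior angles sum to at least $cn$. It has at most $n$ corners, so at least $cn$ of them have exterior angle at least some constant $\theta>0$.

At such a corner $z$, the points whose nearest point in the hull is $z$ include an open sector $\Sigma_z$ of angle $\theta$. Lemma~\ref{lem:finger} provides $g_z$, $H_z$ and $F_z$. We keep $cn$ of these corners, at mutual distances more than $2\rho$. Projection onto the hull does not increase distances. Hence, for $z\ne z'$, the set $F_{z'}$ is disjoint from both $F_z$ and $\Sigma_z$.

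Let $F_z'$ be the component of $F_z\setminus A$ that contains $D_{g_z}$. It shares an edge with $A$. For a set $Z$ of the retained corners, let $A_Z$ be the union of $A$, of the $F_z'$ for $z\in Z$, and of the \emph{holes}, that is, the finite components of the remaining faces. Both $A_Z$ and its complement are connected, so $A_Z$ is bounded by a polygon $\gamma_Z$. Set $E_z:=A_{\{z\}}\setminus A$. We claim that
\begin{equation}\label{eq:disjoint}
A_Z\setminus A\ \text{ is the disjoint union of the }E_z,\ z\in Z.
\end{equation}
Janiszewski's theorem states that if two closed subsets of the sphere have connected intersection, and neither separates two given points, then their union does not separate them. The sets $A\cup F_z'$ pairwise intersect in $A$, so a face separated from infinity by their union is separated by one of them. This proves that $A_Z\setminus A$ is the union of the $E_z$.

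For disjointness, let $z\ne z'$. The set $F_z'$ is joined to infinity through $H_z$ while avoiding $A\cup F'_{z'}$, so it misses $E_{z'}$. Likewise $F'_{z'}$ misses $E_z$. If a hole $Q\subset E_z$ shared a face with a hole $Q'\subset E_{z'}$, we would therefore have $Q\subseteq Q'$. Since $A$ has no holes, $Q$ is adjacent to a face of $F_z'$. That face would belong to $Q'$, a contradiction. This proves \eqref{eq:disjoint}.

Each $\gamma_Z$ has length at most $Cn$, so it encloses at most $Cn$ faces by the hyperbolic isoperimetric inequality. By \eqref{eq:disjoint}, at least half of the connected sets $E_z$ have bounded size, and thus lie within a constant distance $\rho'$ of $z$. We keep only these corners, and discard those within distance $\rho'$ of $v$. At least $cn$ corners remain. For every subset $Z$ of them, the following holds.
\begin{enumerate}
\item[i)] The polygon $\gamma_Z$ agrees with $\gamma$ outside the balls of radius $\rho'$ around $Z$. It passes through $v$ and has length at most $n+C|Z|$.
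\item[ii)] It is cut at $g_z$ for each $z\in Z$. Indeed, the faces outside $D_{g_z}$ that meet $H_z$ have not been added and are joined to infinity through $H_z$. So $\gamma_Z$ coincides in $H_z$ with the boundary of $D_{g_z}$.
\item[iii)] It has at most $C|Z|$ more cuts than $\gamma$, since a cut of $\gamma_Z$ whose line avoids the balls is a cut of $\gamma$.
\end{enumerate}

Now let $B_n$ be the number of polygons $\gamma$ as above with at most $\varepsilon n$ cuts, and take $|Z|=j:=\lceil\varepsilon n\rceil$. To recover $(\gamma,Z)$ from $\gamma_Z$, we select the gates $g_z$ among at most $Cj$ cuts, and then choose $z$ and $E_z$ near each of them. There are at most $C^j$ possibilities, with $C$ independent of $\varepsilon$. Thus
$$B_n\binom{\lfloor cn\rfloor}{j}\le C^j\sum_{i\le n+Cj}\pi_i\le C^j\kappa^{\,n+Cj+o(n)}.$$
The binomial coefficient is at least $(c/2\varepsilon)^j$. For small $\varepsilon$, we get $B_n\le e^{-\varepsilon n}\kappa^{n+o(n)}$.

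Finally, take $|Z|=3$. The part of $\gamma_Z$ outside one of the three half-planes $H_z$ is an arch with two cuts whose half-planes are disjoint. Its tree of blocks has a vertex with at least two children.
\end{proof}

\section{The primes at the critical point}\label{sec:critical}

From now on, distances are graph distances.

\subsection{The law of a block}

Let $\alpha_n$ be the coefficient of $x^n$ in $Y(x)^2$. It counts the polygons of length $n$ cut at $g_0$, so it is the sum of the numbers of cuts over the $q_n$ orbits. By \eqref{eq:orbits} and Proposition~\ref{prop:pattern},
\begin{equation}\label{eq:compare}
\alpha_n\le\nu\pi_n\le\alpha_n/\varepsilon+O(n\kappa_0^n).
\end{equation}
So $Y$ has radius of convergence $x_c$. A block $\beta$ with $k(\beta)\ge2$ gives $Y(x)\ge x^{|\beta|}Y(x)^{k(\beta)}$, whence $Y_c:=Y(x_c)<\infty$. Since $\cA$ is infinite, it follows that $x_c<1$, and we may assume $\kappa_0>1$.

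By \eqref{eq:Phi}, the formula
$$\P(\beta):=x_c^{|\beta|}\,Y_c^{\,k(\beta)-1}$$
defines a probability on blocks. Let $L$ and $K$ be the length and the number of exits of a block with this law. Differentiating \eqref{eq:Phi} for $0<x<x_c$ gives
\begin{equation}\label{eq:diff}
Y'(x)\,\big(1-\Phi_y(x,Y(x))\big)=\Phi_x(x,Y(x))>0.
\end{equation}
Letting $x\to x_c$, we find $\E K=\Phi_y(x_c,Y_c)\le1$.

\begin{lemma}\label{lem:moments}
For $j\in\{1,2\}$, if $\E K^j<\infty$ then $\E L^j<\infty$.
\end{lemma}

\begin{proof}
Let $0<\eta<\varepsilon/2$, and let $\beta$ be a block of large length $n$ with $k\le\eta n$ exits. Attach a copy of $\omega_0$ at each exit and at $g_0$. We obtain a polygon through a fixed vertex, of length $n+(k+1)s$ and with $k+1$ cuts, and this polygon determines $\beta$. By Proposition~\ref{prop:pattern},
$$\P(L=n,\ K\le\eta n)\le C\Big(\kappa_0^{1+\eta s}\,\max(1,Y_c)^{\eta}/\kappa\Big)^n.$$
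This decays exponentially if $\eta$ is small. On the remaining event, $L<K/\eta$.
\end{proof}

\begin{proposition}\label{prop:tail}
There is $B$ such that $\sum_{n\ge M}\pi_nx_c^n\le BM^{-1/2}$ for all $M\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments}, $\E L<\infty$, so the right side of \eqref{eq:diff} is bounded near $x_c$. Since some block has at least two exits,
\begin{equation}\label{eq:convex}
1-\Phi_y(x,Y(x))\ge\Phi_y(x_c,Y_c)-\Phi_y(x_c,Y(x))\ge c\,(Y_c-Y(x)).
\end{equation}
Hence $Y'(Y_c-Y)\le C$ near $x_c$, and integration gives $Y_c-Y(x)\le C(x_c-x)^{1/2}$. Therefore
$$(1-e^{-1})\sum_{n\ge M}\alpha_nx_c^n\le Y_c^2-Y(x_ce^{-1/M})^2\le CM^{-1/2},$$
and we conclude with \eqref{eq:compare}.
\end{proof}

\subsection{A three-point inequality}

For $1\le J\le\infty$, let $\cP_J$ be the set of polygons that enclose at most $J$ faces, and define
$$\chi_j^J(x):=\sum_{\gamma\in\cP_J,\ \gamma\ni o}|\gamma|^{j-1}x^{|\gamma|}.$$
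We refer to $x^{|\gamma|}$ as the \emph{weight} of $\gamma$, and likewise for paths. The following inequality is the heart of the proof.

\begin{theorem}\label{thm:three}
Let $b^{-7/4}<x_0<1$ and $B>0$. There is a constant $C$ with the following property. If $1\le J\le\infty$ and $x\in[x_0,1]$ satisfy
\begin{equation}\label{eq:hyp}
\sum_{\gamma\in\cP_J,\ \gamma\ni o,\ |\gamma|\ge M}x^{|\gamma|}\le BM^{-1/2}\qquad\text{for all }M\ge1,
\end{equation}
then $\chi_3^J(x)\le C\,\chi_2^J(x)^3$.
\end{theorem}

Until the end of the proof we abbreviate $\chi_j:=\chi_j^J(x)$, and no constant depends on $J$ or $x$. Note that $\chi_1\le B$ and $\chi_2\ge x_0^p$.

We first need a crude bound on paths that can be closed up. The idea of closing a path and splitting the result into polygons appears in \cite{Ham,Pa}. A simple path $\omega$, possibly reduced to a vertex, is \emph{$m$-closable} if its endpoints are joined by a walk $Q$ through $o$, with at most $m$ steps, such that every polygon contained in $\omega\cup Q$ belongs to $\cP_J$.

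\begin{lemma}\label{lem:close}
For $m\ge1$, the $m$-closable paths have total weight at most $C^m$. The $m$-closable paths with one marked vertex have total weight at most $C^m\chi_2$.
\end{lemma}

\begin{proof}
There are at most $C^m$ walks $Q$, so we may fix $Q$. The sum modulo two of the edges of $\omega$ and of $Q$ determines $\omega$. All its degrees are even, so it is an edge-disjoint union of polygons $\gamma_i\in\cP_J$, whose total length differs from $|\omega|$ by at most $m$. As $\omega$ has no cycle, each $\gamma_i$ contains an edge of $Q$. Assigning one such edge to each $\gamma_i$, we bound the total weight by $x_0^{-m}(1+\chi_1)^m$. For the second claim, use $|\omega|+1\le m+1+\sum_i|\gamma_i|$ in the same sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A \emph{marked polygon} is a polygon $\gamma\in\cP_J$ with three distinct vertices $z_1,z_2,z_3$. These divide $\gamma$ into three paths $I_1,I_2,I_3$, where $I_j$ is opposite to $z_j$. Let $\Delta$ be the closed disc bounded by $\gamma$. Any polygon contained in $\Delta$ belongs to $\cP_J$.

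\medskip\noindent\textbf{Step 1:} \emph{Choose a centre.}
A vertex $v\in\Delta$ at distance $R$ from $\gamma$ is a \emph{centre} if it is joined within $\Delta$ to each $I_j$ by a path of length at most $R+p$.

A centre always exists. Give each vertex of $\Delta$ a label $j$ such that $I_j$ contains a nearest vertex of $\gamma$. For $z_1,z_2,z_3$, use the path that starts there in a fixed orientation of $\gamma$. The labels along $\gamma$ then form three non-empty runs. By Sperner's lemma, applied after triangulating the faces, some face of $\Delta$ carries all three labels. Its vertices are within $p/2$ steps of one another along its boundary, and shortest paths to $\gamma$ stay in $\Delta$. So every vertex of this face is a centre.

By mass transport, $\chi_3\le3\chi_2+\Xi$, where $\Xi$ is the total weight of the marked polygons for which $o$ is a centre. The term $3\chi_2$ accounts for coinciding marks.

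\medskip\noindent\textbf{Step 2:} \emph{Choose a radius.}
Fix a spanning tree $T$ of $G$ made of geodesics from $o$, and consider a marked polygon with centre $o$. A vertex $a\in\gamma$ is \emph{visible} if the branch of $T$ from $o$ to $a$ meets $\gamma$ only at $a$. This branch then lies in $\Delta$. Let $V_t$ be the set of visible vertices in $S_t$.

For large $n$, every branch from $o$ to $S_n$ passes through a visible vertex. Hence $|S_n|\le\sum_t|V_t|\,|S_{n-t}|$, and so $\sum_t|V_t|b^{-t}\ge c$. Consequently, for a suitable constant $c_1$, there is a $t$ with
\begin{equation}\label{eq:radius}
|V_t|\ge c_1b^t/(t+1)^2.
\end{equation}
We call the least such $t$ the \emph{radius}. It is at least the distance from $o$ to $\gamma$. Let $\Xi_t$ be the contribution of radius $t$ to $\Xi$.

Choose $y_j\in I_j$ joined to $o$ within $\Delta$ by a path of length at most $t+p$. Cutting $\gamma$ at $y_1,y_2,y_3$ gives three $2(t+p)$-closable paths, each carrying one of the marks. By Lemma~\ref{lem:close},
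\begin{equation}\label{eq:crude}
\Xi_t\le C^{t+1}\chi_2^3.
\end{equation}
This suffices for bounded $t$. For large $t$ we make further cuts, each of which gains an exponential factor.

\medskip\noindent\textbf{Step 3:} \emph{Most sectors are light.}
Since $x_0>b^{-7/4}$, we can fix $\theta$ with $x_0^{-2}b^{-7/2}<\theta<1$. Let $k$ be an integer to be chosen later, and set
$$M_t:=\left\lfloor\frac{c_1b^t}{7(2k+1)(t+1)^2}\right\rfloor,\qquad\tau:=\lceil5\log_bt\rceil.$$
For distinct $a,a'\in S_t$, let $U(a,a')$ be the total weight of the paths $\omega$ from $a$ to $a'$ that contain at least $M_t$ vertices of $S_t$ and that form a polygon of $\cP_J$ with the path of $T$ from $a$ to $a'$. The pair $(a,a')$ is \emph{bad} if the branches from $o$ to $a$ and $a'$ share a vertex of $S_\tau$, or if $U(a,a')>\theta^t$.

\begin{lemma}\label{lem:bad}
For fixed $k$ and large $t$, there are at most $M_t^2/(2k)$ bad pairs.
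\end{lemma}

\begin{proof}
Constants here may depend on $k$. Note that $M_t^2\ge cb^{2t}t^{-4}$. At most $|S_\tau||S_{t-\tau}|^2\le Cb^{2t}t^{-5}$ pairs are bad for the first reason, and this is $o(M_t^2)$.

Let $Z_t$ be the total weight of all polygons of $\cP_J$, through $o$ or not, with at least $M_t$ vertices in $S_t$. For a polygon $\gamma$, let $n_t(\gamma)$ be the number of vertices $v$ such that $\gamma$ has at least $M_t$ vertices in $S_t(v)$. It vanishes unless $|\gamma|\ge M_t$, and \eqref{eq:RD} gives $n_t(\gamma)\le Ct^Cb^t|\gamma|/M_t^2$. By mass transport and \eqref{eq:hyp},
$$Z_t=\sum_{\gamma\in\cP_J,\ \gamma\ni o}x^{|\gamma|}\,\frac{n_t(\gamma)}{|\gamma|}\le Ct^Cb^tM_t^{-5/2}\le Ct^Cb^{-3t/2}.$$

Now consider a pair whose branches separate at a vertex $v\in S_j$ with $j<\tau$. Completing a path $\omega$ counted in $U(a,a')$ by the path of $T$ adds at most $2t$ edges and produces a polygon counted in $Z_t$. This polygon and $v$ determine $(a,a',\omega)$ up to reversal, because $a$ and $a'$ lie $t-j$ steps from $v$ on either side. There are at most $Ct^5$ choices for $v$. The sum of $U(a,a')$ over these pairs is thus at most $Ct^Cx_0^{-2t}b^{-3t/2}$, and at most
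$$Ct^C\big(\theta^{-1}x_0^{-2}b^{-3/2}\big)^t$$
of them satisfy $U(a,a')>\theta^t$. By the choice of $\theta$, the expression in brackets is less than $b^2$. So this number is also $o(M_t^2)$.
\end{proof}

\noindent\textbf{Step 4:} \emph{Slice the polygon.}
Consider a marked polygon with centre $o$ and large radius $t$. The points $y_j$ and $z_j$ divide $\gamma$ into at most six paths. By \eqref{eq:radius}, one of them has at least $(2k+1)M_t$ vertices of $V_t$ in its interior. Form $2k+1$ successive groups of $M_t$ of these vertices, numbered from $0$ to $2k$ along the path, and choose $a_i$ in group $2i$ for $0\le i\le k$. By Lemma~\ref{lem:bad}, for at least half of the $M_t^{k+1}$ choices, none of the $k$ pairs $(a_{i-1},a_i)$ is bad.

For each such choice, cut $\gamma$ at the $a_i$ and the $y_j$. The path from $a_{i-1}$ to $a_i$ contains a whole group and has visible endpoints, so it is counted in $U(a_{i-1},a_i)\le\theta^t$. The rest of $\gamma$ consists of four $2(t+p)$-closable paths, three of which carry one mark each. Together, these pieces determine the marked polygon and the $a_i$. Lemma~\ref{lem:close} now yields
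$$\tfrac12M_t^{k+1}\,\Xi_t\le|S_t|^{k+1}\,\theta^{kt}\,C_0^{t+1}\chi_2^3,$$
where $C_0$ does not depend on $k$. We choose $k$ so that $C_0\theta^k<1$. Since $|S_t|/M_t\le Ct^2$, we obtain $\Xi_t\le Ce^{-ct}\chi_2^3$ for large $t$. With \eqref{eq:crude}, this gives $\Xi\le C\chi_2^3$. As $\chi_2\ge x_0^p$, the theorem follows.
\end{proof}

\subsection{Criticality of the tree of blocks}

\begin{proposition}\label{prop:critical}
We have $\E K=1$, $0<\operatorname{Var}K<\infty$ and $\E L^2<\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:numeric}, we can fix $x_0$ with $b^{-7/4}<x_0<x_c$. Let $\chi(x):=\chi_2^\infty(x)=\sum_nn\pi_nx^n$.

We first show that $\chi(x_c)=\infty$. Otherwise, set $B:=2\chi(x_c)$. For finite $J$, the function $\chi_2^J$ is a polynomial with $\chi_2^J(x_c)\le B/2$. At any $x\in[x_c,1]$ where $\chi_2^J(x)\le B$, Markov's inequality gives \eqref{eq:hyp}. Theorem~\ref{thm:three} then gives
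$$x\,\frac{d}{dx}\chi_2^J(x)=\chi_3^J(x)\le CB^3.$$
Hence $\chi_2^J\le B$ on an interval $[x_c,x_c+c]$ that does not depend on $J$. Letting $J\to\infty$ contradicts the definition of $x_c$.

By Proposition~\ref{prop:tail}, Theorem~\ref{thm:three} also applies with $J=\infty$ throughout $[x_0,x_c)$. It gives $(\chi^{-2})'\ge-C$ there. Since $\chi^{-2}$ tends to $0$ at $x_c$, we obtain $\chi(x)\ge c(x_c-x)^{-1/2}$. By \eqref{eq:compare}, $\chi\le C(Y'+1)$ near $x_c$. Therefore, near $x_c$,
$$Y'(x)\ge c\,(x_c-x)^{-1/2}\qquad\text{and}\qquad Y_c-Y(x)\ge c\,(x_c-x)^{1/2}.$$
The right side of \eqref{eq:diff} is bounded, so
$$1-\Phi_y(x,Y(x))\le C(x_c-x)^{1/2}\le C\,(Y_c-Y(x)).$$
Letting $x\to x_c$ shows that $\E K=1$. By the first inequality in \eqref{eq:convex}, the difference quotients of $\Phi_y(x_c,\cdot)$ at $Y_c$ are bounded. So $\Phi_{yy}(x_c,Y_c)<\infty$ by monotone convergence, which means $\E K^2<\infty$. The variance is positive because $\P(K=0)>0$. Lemma~\ref{lem:moments} gives $\E L^2<\infty$.
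\end{proof}

\section{Counting the primes}\label{sec:pnt}

We use the lattice local limit theorem \cite{Rv} in the following form. Let $\xi$ be a random vector in $\Z^2$ with finite variance, such that the differences of its possible values generate $\Z^2$. Let $\varphi$ be the centred Gaussian density with the covariance of $\xi$, and let $\Sigma_m$ be a sum of $m$ independent copies of $\xi$. Then
\begin{equation}\label{eq:llt}
\sup_{z\in\Z^2}\Big|\,m\,\P(\Sigma_m=z)-\varphi\Big(\frac{z-m\E\xi}{\sqrt m}\Big)\Big|\longrightarrow0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\bar L:=\E L$ and $\sigma^2:=\operatorname{Var}K$, and let $h$ be the greatest common divisor of the possible values of $K$. Every $\omega\in\cA$ forms a polygon with $r_0\omega_0$. So $2s\in d\Z$, and $|\omega|-s\in d\Z$ for all $\omega\in\cA$. Filling the exits of a block with copies of $\omega_0$ gives an arch of length $L+sK$. Hence
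$$\xi:=\Big(\frac{L+s(K-1)}{d},\ \frac Kh\Big)$$
takes values in $\Z^2$. By Proposition~\ref{prop:critical}, it has mean $(\bar L/d,1/h)$ and finite variance. The blocks $\omega_0,\omega_1,\omega_2$ show that the differences of its values generate $\Z\times\{0\}$, and the definition of $h$ then shows that they generate $\Z^2$. So \eqref{eq:llt} applies.

A polygon cut at $g_0$ with $m-1$ cuts is an ordered pair of plane trees with $m$ blocks in total. These blocks have $m-2$ exits altogether, so the weight of the polygon at $x_c$ is $Y_c^2$ times the product of their probabilities. By the cycle lemma \cite{Dw}, the number of such polygons of length $n$ is
$$\kappa^n\,Y_c^2\,\frac2m\,\P(\Sigma_m=z_{n,m}),\qquad z_{n,m}:=\Big(\frac{n-2s}{d},\ \frac{m-2}{h}\Big).$$
Each $N$-orbit of polygons with $m-1$ cuts is counted $m-1$ times here. Decreasing $\varepsilon$ if necessary, we assume $\varepsilon<1/\bar L$. Proposition~\ref{prop:pattern} gives
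\begin{equation}\label{eq:sum}
q_n=O(\kappa_0^n)+\kappa^nY_c^2\sum_{m>\varepsilon n+1}\frac{2}{m(m-1)}\,\P(\Sigma_m=z_{n,m}).
\end{equation}

Let $n\in d\Z$. Only the terms with $m\equiv2\pmod h$ contribute. For these, $u:=n-2s-\bar Lm$ runs through an arithmetic progression of step $\bar Lh$, and $z_{n,m}-m\E\xi=(u/d,-2/h)$.

Fix $\Lambda>0$. By \eqref{eq:llt}, the terms with $|u|\le\Lambda\sqrt n$ form a Riemann sum, asymptotic to
$$\frac{2\bar L^3}{n^3}\cdot\frac{1}{\bar Lh}\cdot\frac{d\sqrt n}{\sqrt{\bar L}}\int_{|w|\le\Lambda\sqrt{\bar L}/d}\varphi(w,0)\,dw.$$
As $\Lambda\to\infty$, the integral tends to the density at $0$ of the second coordinate, which is $h/(\sigma\sqrt{2\pi})$.

For the other terms, split $\Sigma_m$ into two independent halves. On the event $\Sigma_m=z_{n,m}$, the first coordinate of one half deviates from its mean by at least $|u|/2d$. By Chebyshev's inequality, this has probability at most $Cm/u^2$. By \eqref{eq:llt}, the other half takes the required value with probability at most $C/m$. Thus $\P(\Sigma_m=z_{n,m})\le C/u^2$, and the terms with $|u|>\Lambda\sqrt n$ contribute at most $C\Lambda^{-1}n^{-5/2}$ to the sum in \eqref{eq:sum}.

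Letting $n\to\infty$ and then $\Lambda\to\infty$, and using \eqref{eq:orbits}, we conclude that
$$\pi_n\sim\frac{2d\,\bar L^{3/2}\,Y_c^2}{\nu\,\sigma\sqrt{2\pi}}\ \kappa^n\,n^{-3/2}\qquad\text{as }n\to\infty\text{ in }d\Z.\qedhere$$
\end{proof}

\begin{remark}
The quantities $\bar L$, $Y_c$, $\nu$ and $\sigma$ depend on the choice of gates, although the resulting constant $C_{p,q}$ does not. The theorem implies that $\pi_{n+d}/\pi_n\to\kappa^d$ along $d\Z$. It also implies that the generating function $P(x)=\sum_n\pi_nx^n$ is finite at $x_c$, and that $P(x_c)-P(x)$ is asymptotic to a positive multiple of $(x_c-x)^{1/2}$ as $x$ increases to $x_c$.
\end{remark}

\section{Conclusion}

Theorem~\ref{thm:main} answers the question of Giscard and Rochet on every infinite regular tessellation of the plane other than the three Euclidean ones. On all these lattices, a long prime factors into a critical tree of blocks, and this accounts for the common exponent $3/2$. The argument says nothing about the Euclidean lattices, where convex hulls need not have many corners and a different exponent is expected.

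Two restrictions of the method suggest further problems. The three-point inequality relies on the comparison $\kappa<b^{7/4}$, which has no reason to hold on nearly flat semi-regular tessellations, although we expect the theorem to remain true there. It also relies on planarity, through the disc bounded by a polygon. An extension to hyperbolic lattices of higher dimension would need another way to bring three parts of a polygon close to a common point.

\begin{thebibliography}{99}
\bibitem{BC} L. Bartholdi and T. G. Ceccherini-Silberstein, \emph{Salem numbers and growth series of some hyperbolic graphs}, Geom. Dedicata 90 (2002); arXiv:math/9910067.
\bibitem{BE} I. Benjamini and R. Eldan, \emph{Convex hulls in the hyperbolic space}, Geom. Dedicata 160 (2012).
\bibitem{BFG} A. Bovier, J. Fr\"ohlich and U. Glaus, \emph{Branched polymers and dimensional reduction}, in Critical Phenomena, Random Systems, Gauge Theories, North-Holland, 1986.
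\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.
\bibitem{CC} J. T. Chayes and L. Chayes, \emph{Ornstein--Zernike behavior for self-avoiding walks at all noncritical temperatures}, Comm. Math. Phys. 105 (1986).
\bibitem{Dw} M. Dwass, \emph{The total progeny in a branching process and a related random walk}, J. Appl. Probab. 6 (1969).
\bibitem{FP} W. J. Floyd and S. P. Plotnick, \emph{Growth functions for semi-regular tilings of the hyperbolic plane}, Geom. Dedicata 53 (1994).
\bibitem{Gi} P.-L. Giscard, \emph{Counting walks by their last erased self-avoiding polygons using sieves}, arXiv:2001.02084.
\bibitem{GR} P.-L. Giscard and P. Rochet, \emph{Algebraic combinatorics on trace monoids: extending number theory to walks on graphs}, SIAM J. Discrete Math. 31 (2017); arXiv:1601.01780.
\bibitem{Go} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014).
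\bibitem{GL} S. Gou\"ezel and S. P. Lalley, \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{Gr} G. R. Grimmett, \emph{On counting polygons in a crystal}, arXiv:2601.01128.
\bibitem{Ham} J. M. Hammersley, \emph{The number of polygons on a lattice}, Proc. Cambridge Philos. Soc. 57 (1961).
\bibitem{Hammond} A. Hammond, \emph{An upper bound on the number of self-avoiding polygons via joining}, Ann. Probab. 46 (2018).
\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris 307 (1988).
\bibitem{Hu} T. Hutchcroft, \emph{Percolation on hyperbolic graphs}, Geom. Funct. Anal. 29 (2019).
\bibitem{Ke} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963).
\bibitem{LLP} F. Lehner, C. Lindorfer and C. Panagiotis, \emph{Self-avoiding walk is ballistic on graphs with more than one end}, arXiv:2403.13121.
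\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{MW} N. Madras and C. C. Wu, \emph{Self-avoiding walks on hyperbolic graphs}, Combin. Probab. Comput. 14 (2005).
\bibitem{Mi} J. J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).
\bibitem{OA} OpenAI, \emph{Radial transfer estimates and polygon length laws for honeycomb walks}, preprint (2026), github.com/openai/math.
\bibitem{Pa} C. Panagiotis, \emph{Self-avoiding walks and polygons on hyperbolic graphs}, J. Graph Theory (2024); arXiv:1908.00127.
\bibitem{Rv} E. L. Rva\v ceva, \emph{On domains of attraction of multi-dimensional distributions}, Select. Transl. Math. Statist. Probab. 2 (1962).
\bibitem{SG} E. Swierczak and A. J. Guttmann, \emph{Self-avoiding walks and polygons on non-Euclidean lattices}, J. Phys. A 29 (1996).
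\bibitem{TH} H. Tasaki and T. Hara, \emph{Critical behavior in a system of branched polymers}, Progr. Theoret. Phys. Suppl. 92 (1987).
\end{thebibliography}

\end{document}
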